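\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem*{statement}{Theorem}

\renewcommand{\phi}{\varphi}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Dd}{\mathscr D}
\newcommand{\Kk}{\mathscr K}
\newcommand{\Ff}{\mathcal F}
\newcommand{\U}{\mathfrak U}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Linear rankwidth meets stability in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classes with bounded linear rankwidth are the one-dimensional first-order
interpretations of colored linear orders. Ne\v set\v ril, Ossona de Mendez,
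Rabinovich and Siebertz proved that when such a class excludes a half-graph, the
orders can be exchanged for graphs of bounded pathwidth. We extend their theorem
to interpretations of any dimension $d$, in which vertices are $d$-tuples.
1)~A $d$-dimensional interpretation of a class with bounded linear rankwidth
excludes a half-graph if and only if it embeds in a $d$-dimensional
interpretation of a class with bounded pathwidth.
2)~If the dimension may grow, then bounded merge-width suffices: an
interpretation of such a class excludes a half-graph if and only if it embeds in
a quantifier-free interpretation of pure sets.
3)~The dimension does have to grow, already for two-dimensional interpretations
of graphs of rankwidth one.
\end{abstract}

\section{Introduction}

Many dense graphs are best understood as images of simpler structures under a
logical formula. By a theorem of Colcombet~\cite{Col}, the classes with bounded
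linear rankwidth are the first-order transductions of linear orders. One may ask
when the order is really needed in such a description. Stability theory suggests
that it is needed only when it remains visible in the resulting graphs, in the
form of large half-graphs. This was confirmed by Ne\v set\v ril, Ossona de
Mendez, Rabinovich and Siebertz~\cite{NORS}.

\begin{statement}
For a class $\Cc$ with bounded linear rankwidth, three properties coincide:
being stable, excluding a semi-induced half-graph, and being a transduction of a
class with bounded pathwidth.
\end{statement}

The analogous statements were then proved for rankwidth~\cite{NOPRS} and for
twin-width~\cite{GPT}. Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP} obtained a
common generalization, which M\"ahlmann and Siebertz~\cite{MS} adapted to
existential positive transductions.

\begin{statement}
A class is a transduction of a class with bounded expansion if and only if it is
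monadically stable and has bounded merge-width.
\end{statement}

In all these results a vertex of the new graph is a single element of the old
structure. A general interpretation may use $d$-tuples of elements as vertices.
We say that $\Cc$ is \emph{$d$-interpretable} in $\Kk$ if one such interpretation
produces all graphs of $\Cc$ from colorings of structures in $\Kk$. For instance,
grids, rook's graphs, shift graphs and $1$-subdivided cliques are
$2$-interpretable in linear orders. Each of these four classes excludes a
half-graph, and the last three transduce all graphs. In general, therefore, the
theorems above apply neither to the output of an interpretation, whose width may
be unbounded, nor to its input, which may be unstable.

One adjustment is necessary in higher dimension. The $1$-subdivided half-graphs
are $2$-interpretable in linear orders and exclude a semi-induced half-graph, but
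they form an unstable class. They are, however, induced subgraphs of
$1$-subdivided cliques, which form a stable class. We say that $\Cc$
\emph{embeds} in $\Cc'$ if every graph in $\Cc$ is isomorphic to an induced
subgraph of a graph in $\Cc'$. In dimension one, taking induced subgraphs is
already part of a transduction.

\subsection*{Our results}

Our first result is that the theorem of~\cite{NORS} holds in every dimension.

\begin{theorem}\label{thm:lrw}
Let $d\geq1$ and let $\Cc$ be $d$-interpretable in a class with bounded linear
rankwidth. The following are equivalent.
\begin{enumerate}[nosep]
\item $\Cc$ embeds in a stable class.
\item $\Cc$ excludes some semi-induced half-graph.
\item $\Cc$ embeds in a class that is $d$-interpretable in a class with bounded
pathwidth.
\end{enumerate}
\end{theorem}

For $d=1$ this gives the theorem of~\cite{NORS}, with a different proof. We
derive Theorem~\ref{thm:lrw} from a description of all stable formulas on colored
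linear orders.

\begin{theorem}\label{thm:formula}
A formula $\phi(\bar x,\bar y)$ is stable over a class of finite colored linear
orders if and only if it is equivalent over this class to a Boolean combination
of formulas $\alpha(\bar x)$, formulas $\beta(\bar y)$, and equalities
$f(x_i)=g(y_j)$, where $f$ and $g$ are definable unary functions.
\end{theorem}

We next consider classes with bounded merge-width. These include the classes with
bounded rankwidth, bounded twin-width, or bounded expansion~\cite{DT}. A class is
\emph{set-defined} if it embeds in a quantifier-free interpretation, of some
dimension, of pure sets~\cite{JNOS,ABHSZ}. In other words, its vertices can be
labeled by tuples of fixed length so that adjacency depends only on which entries
are equal.

\begin{theorem}\label{thm:mw}
Let $d\geq1$ and let $\Cc$ be $d$-interpretable in a class with bounded
merge-width. The following are equivalent.
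\begin{enumerate}[nosep]
\item $\Cc$ embeds in a stable class.
\item $\Cc$ excludes some semi-induced half-graph.
\item $\Cc$ is set-defined.
\end{enumerate}
\end{theorem}

For $d=1$ this follows from~\cite{DGP} and quantifier elimination for classes
with bounded expansion. To our knowledge it is new for $d\geq2$. It yields an
analogue, in every dimension, of the fact that graphs of bounded rankwidth
without large bicliques are sparse~\cite{GW}.

\begin{corollary}\label{cor:deg}
If $\Cc$ is $d$-interpretable in a class with bounded merge-width and excludes
some $K_{t,t}$ as a subgraph, then $\Cc$ has bounded degeneracy.
\end{corollary}

One would like a common strengthening of Theorems~\ref{thm:lrw}
and~\ref{thm:mw} that keeps the dimension and replaces bounded merge-width by
bounded expansion. This is false, and it fails already for rankwidth.

\begin{theorem}\label{thm:rw}
There is a class that excludes a semi-induced half-graph and is $2$-interpretable
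in graphs of rankwidth one, but embeds in no class that is $2$-interpretable in a
class with bounded expansion.
\end{theorem}

On the model theoretic side, the closest predecessor of these results is
Lachlan's study of the stable structures interpretable in a dense linear
order~\cite{Lac}. Those structures are $\omega$-categorical, whereas colored
orders already interpret long paths. Our method adapts to a single formula the
connection between one-based theories and weakly normal formulas found by
Hrushovski and Pillay~\cite{HP}.

\section{Preliminaries}

\noindent\textbf{Structures and logic.}
All formulas are first-order. A \emph{coloring} of a structure is an expansion by
unary predicates. Within a class, the set of these predicates is finite and
fixed. A \emph{definable function} is a total function defined by one formula
without parameters. For tuples of one structure, $\bar a\equiv^k\bar a'$ means
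that they satisfy the same formulas of quantifier rank at most $k$. We write
$\bar a_P$ for the subtuple of $\bar a$ on a set $P$ of positions. Distances are
measured in the Gaifman graph. The distance between two tuples is the least
distance between their entries.

\smallskip\noindent\textbf{Interpretations.}
A \emph{$d$-dimensional interpretation} $\mathsf I$ consists of formulas
$\nu(\bar x)$ and $\eta(\bar x,\bar y)$ with $|\bar x|=|\bar y|=d$, where $\eta$
is symmetric and irreflexive. The vertices of $\mathsf I(\mathfrak A)$ are the
tuples of $\mathfrak A$ satisfying $\nu$, and its edges are given by $\eta$. A
class $\Cc$ is \emph{$d$-interpretable} in $\Kk$ if, for some such $\mathsf I$,
every graph in $\Cc$ is isomorphic to the image of a coloring of a member of
$\Kk$. For $d=1$ this says that $\Cc$ is included in a transduction of $\Kk$, in
the sense of~\cite{NORS}.

\smallskip\noindent\textbf{Linear rankwidth and pathwidth.}
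We refer to~\cite{NORS} for the definitions and use only two facts. A class has
bounded linear rankwidth if and only if it is $1$-interpretable in finite linear
orders~\cite{Col}. If such a class excludes some $K_{t,t}$ as a subgraph, then it
has bounded pathwidth~\cite{GW}.

\smallskip\noindent\textbf{Merge-width.}
We follow Dreier and Toru\'nczyk~\cite{DT}. A \emph{construction sequence} for a
graph $G$ maintains a partition of $V(G)$ and a set of \emph{resolved} pairs of
vertices, each declared to be an edge or a non-edge. Initially all parts are
singletons and no pair is resolved. A step either merges two parts, or selects
two parts (possibly equal) and resolves all the unresolved pairs between them in
the same way. At the end there is one part, every pair is resolved, and the
declared edges are those of $G$. The \emph{radius-$r$ width} is the largest
number of parts that can be reached, at some moment and from some vertex, by
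paths of at most $r$ resolved pairs. A class has \emph{bounded merge-width} if
for every $r$ its graphs have construction sequences of bounded radius-$r$ width.

\smallskip\noindent\textbf{Stability.}
A \emph{ladder} of order $k$ for $\phi(\bar x,\bar y)$ consists of tuples
$\bar a_1,\dots,\bar a_k,\bar b_1,\dots,\bar b_k$ such that
$\phi(\bar a_i,\bar b_j)$ holds exactly when $i\leq j$. The formula is
\emph{stable} over a class if its ladders have bounded order, and a class is
\emph{stable} if all formulas are. A \emph{semi-induced half-graph} is a ladder
for adjacency whose $2k$ vertices are distinct. A ladder for adjacency of order
$3k$ contains a semi-induced half-graph of order $k$, because the coincidences
$a_i=b_j$ define a loopless graph of maximum degree at most two on the indices.
Hence $\mathsf I(\Kk)$ excludes a semi-induced half-graph if and only if
\begin{equation}\label{eq:phi}
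\phi_{\mathsf I}(\bar x,\bar y):=\nu(\bar x)\wedge\nu(\bar y)\wedge\eta(\bar x,\bar y)
\end{equation}
is stable over $\Kk$.

Classes of structures of arity at most two whose Gaifman graphs have bounded
expansion are stable~\cite{AA}, and so are their images under interpretations.
This gives $3\Rightarrow1$ in Theorems~\ref{thm:lrw} and~\ref{thm:mw}. The
implication $1\Rightarrow2$ is immediate, so only $2\Rightarrow3$ requires proof.

We need two standard facts about a formula $\phi(\bar x,\bar y)$ that is stable
over a possibly infinite structure $\U$; see \cite[Chapter~II]{She} and
\cite[Chapter~1]{Pil}. Write $\phi(\bar u,\U)$ for the set of all $\bar v$ with
$\U\models\phi(\bar u,\bar v)$. For sets $p$ and $F$ of $\bar y$-tuples, with $F$
finite, let $[p|F]$ be the set of all $\bar u$ such that $\phi(\bar u,\U)$ agrees
with $p$ on $F$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Let $X$ be a set of $\bar x$-tuples that meets $[p|F]$ for every
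finite $F$. Then $p$ is a Boolean combination of finitely many sets
$\phi(\bar u,\U)$ with $\bar u\in X$. This is definability of $\phi$-types,
applied to the restriction of $\phi$ to $X\times\U^{|\bar y|}$.
\item\label{S2} Put $\rk\emptyset=-1$ and $\rk X\geq0$ for $X\neq\emptyset$. For
$k\geq0$, put $\rk X\geq k+1$ if some instance $\phi(\bar x,\bar v)$ splits $X$
into two sets of rank at least $k$. Then $\rk\U^{|\bar x|}$ is finite.
\end{enumerate}

\section{Linear rankwidth meets stability in dimension $d$}\label{sec:lrw}

This section contains the proofs of Theorems~\ref{thm:lrw}
and~\ref{thm:formula}. The plan is to work in an infinite model and to compare
the substructures $A$ and $B$ generated by two tuples $\bar a$ and $\bar b$. By
stability, the behavior of $\phi(\bar a,\bar y)$ on $B$ has a definition with
parameters in $B$. We show that these parameters can be found in $A\cap B$. The
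value of $\phi(\bar a,\bar b)$ then depends only on the two tuples separately and
on which elements of $A$ and $B$ coincide.

\subsection{A criterion.}

Let $\Kk$ be a class of finite structures over a finite signature $\Sigma$. A
\emph{Skolem expansion} $\Kk^+$ of $\Kk$ adds countably many function symbols,
which include
\begin{itemize}[nosep]
\item a Skolem function for each $\Sigma$-formula $\exists z\,\psi(z,\bar w)$, and
\item for each $\Sigma$-definable equivalence relation on tuples, functions that
send every tuple to a fixed representative of its class.
\end{itemize}
A \emph{model} is an $\aleph_1$-saturated model of the sentences true throughout
$\Kk^+$. We write $\langle\bar a\rangle$ for the substructure generated by
$\bar a$. It is countable. By the Tarski--Vaught test, every substructure of a
model is elementary with respect to $\Sigma$-formulas. Definability and types
over a set of parameters always refer to $\Sigma$.

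\begin{lemma}\label{lem:criterion}
Let $\phi(\bar x,\bar y)$ be a $\Sigma$-formula. Suppose that for all tuples
$\bar a,\bar b$ in every model $\U$, with $A=\langle\bar a\rangle$ and
$B=\langle\bar b\rangle$, there is a set $p$ that is definable over $A$, is
definable over $B$, and agrees with $\phi(\bar a,\U)$ on the tuples from $B$.
Then $\phi$ is equivalent over $\Kk^+$ to a Boolean combination of formulas
$\alpha(\bar x)$, formulas $\beta(\bar y)$, and equalities of terms
$f(\bar x)=g(\bar y)$, all in the expanded signature.
\end{lemma}

\begin{proof}
We first show that $p$ is definable over $N=A\cap B$. Write
$p=\delta(\U,\bar e)$ with $\bar e$ in $A$. As $B$ is elementary and $p$ is
definable over $B$, we also have $p=\delta(\U,\bar e')$ for some $\bar e'$ in
$B$. Call two tuples equivalent if they define the same set through $\delta$. The
common representative $\bar c$ of $\bar e$ and $\bar e'$ lies in $N$, and
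$p=\delta(\U,\bar c)$.

By compactness it suffices to prove the following: if a pair $(\bar a',\bar b')$
in a model $\U'$ satisfies the same formulas of the three listed kinds as
$(\bar a,\bar b)$, then the two pairs agree on $\phi$. Define
$A',B',N',\delta',\bar c'$ for the second pair. The maps
$f(\bar a)\mapsto f(\bar a')$ and $g(\bar b)\mapsto g(\bar b')$ are bijections
$A\to A'$ and $B\to B'$ that preserve all formulas. As the same equalities of
terms hold, they restrict to one and the same bijection $\iota\colon N\to N'$.
For every tuple $\bar n$ from $N$,
\[
\delta(\iota\bar n,\iota\bar c)\iff\delta(\bar n,\bar c)\iff\phi(\bar a,\bar n)
\iff\phi(\bar a',\iota\bar n)\iff\delta'(\iota\bar n,\bar c').
\]
Since $N'$ is elementary, $\delta(\bar y,\iota\bar c)$ and
$\delta'(\bar y,\bar c')$ are equivalent in $\U'$. Therefore
\[
\phi(\bar a,\bar b)\iff\delta(\bar b,\bar c)\iff\delta(\bar b',\iota\bar c)
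\iff\delta'(\bar b',\bar c')\iff\phi(\bar a',\bar b').\qedhere
\]
\end{proof}

\subsection{Definable functions on linear orders.}

The next lemma is the reason why the dimension is preserved.

\begin{lemma}\label{lem:unary}
For every definable function $F(\bar x)$ on finite colored linear orders there is
a finite set $\Ff$ of definable unary functions such that $F(\bar a)$ always
equals $f(a_i)$ for some $f\in\Ff$ and some $i$.
\end{lemma}

\begin{proof}
View a colored order as a word, and let $\tp[a,b)$ be the theory of quantifier
rank $q$ of the factor on the interval $[a,b)$. These theories form a finite
monoid under concatenation. Mark the minimum, the maximum and the entries of
$\bar a$, and put $c=F(\bar a)$. If $c$ is marked, then the identity or a
constant function will do. Otherwise $a<c<a'$ for consecutive marked positions
$a,a'$. Put $s=\tp[a,c)$ and $s'=\tp[c,a')$. Say that a position \emph{splits} an
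interval if it cuts it into a factor of type $s$ followed by a factor of
type~$s'$. Take $q$ large enough in terms of $F$. By composition of
Ehrenfeucht--Fra\"iss\'e games, every position that splits $[a,a')$ satisfies the
formula defining $F(\bar a)$. Hence $c$ is the only such position.

Let $z\leq a'$ be least such that $[a,z)$ can be split, and let $z'\geq a$ be
greatest such that $[z',a')$ can be split. Suppose $z\geq c$. Then $c$ is the only
position that cuts $[a,z)$ into factors of types $s$ and $\tp[c,z)$, since any
such position splits $[a,a')$. So $c$ is defined from $a$ by a formula that
depends only on three elements of the monoid. Symmetrically, if $z'\leq c$, then
$c$ is defined from $a'$ by one of finitely many formulas.

It remains to exclude the case $z<c<z'$. Put $u=ss'$, $v=\tp[z,a')$ and
$v'=\tp[c,z')$. The intervals $[a,a')$, $[a,z)$ and $[z',a')$ all have type $u$,
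so $uv=u$ and $s'=v'u$. Let $c_1$ split $[a,z)$. Then
\[
\tp[c_1,a')=s'v=v'uv=v'u=s'.
\]
Thus $c_1<c$ also splits $[a,a')$, a contradiction.
\end{proof}

\subsection{Excluding a half-graph.}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Formulas of the three listed kinds are stable, and by Ramsey's theorem so are
their Boolean combinations.

Conversely, let $\phi$ be stable over a class $\Kk$ of finite colored linear
orders. Let $\Kk^+$ name all definable functions. Choosing lexicographically least
tuples shows that this is a Skolem expansion. We verify the hypothesis of
Lemma~\ref{lem:criterion}.

As $B$ is elementary, some ultrafilter on $B^{|\bar x|}$ contains the solution
set in $B$ of every formula in $\tp(\bar a/B)$. Let $p$ be the set of all
$\bar v$ such that $\phi(\bar u,\bar v)$ holds for almost all $\bar u$. Then $p$
agrees with $\phi(\bar a,\U)$ on $B$. Each set $[p|F]$ contains almost all tuples
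from $B$, so $p$ is definable over $B$ by~\ref{S1}. Write $p=\delta(\U,\bar c)$,
with $\bar c$ lexicographically least for this $\delta$. The tuple $\bar c$ is
definable from any parameters that define $p$. In particular it lies in $B$.

Let $X$ be the set of realizations of $\tp(\bar a/B)$. For finite $F$, this type
together with the condition $\bar x\in[p|F]$ is finitely satisfiable, and hence
realized. By~\ref{S1}, the set $p$ is definable from finitely many tuples in $X$,
and therefore so is $\bar c$. Lemma~\ref{lem:unary} is expressed by first-order
sentences, so it holds in $\U$. Thus every entry $c$ of $\bar c$ equals $f(u_j)$
for a definable unary function $f$, some $\bar u\in X$ and some $j$. Since
$c\in B$, the formula $f(x_j)=c$ belongs to $\tp(\bar u/B)=\tp(\bar a/B)$. Hence
$c=f(a_j)\in A$, and $p$ is definable over $A$.

Lemma~\ref{lem:criterion} now applies. In an equality $f(\bar x)=g(\bar y)$, we
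replace each side by a unary function of one variable, using
Lemma~\ref{lem:unary}. The correct replacement on the left is decided by formulas
in $\bar x$, and the one on the right by formulas in $\bar y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lrw}]
Assume 2. Composing interpretations, we may write $\Cc=\mathsf I(\Kk)$, where
$\mathsf I$ has dimension $d$ and $\Kk$ is a class of finite colored linear
orders. Apply Theorem~\ref{thm:formula} to the formula $\phi_{\mathsf I}$
of~\eqref{eq:phi}. Let $\Ff$ be the finite set of unary functions that occur. Let
$\kappa(\bar a)\in[m]$ record which of the formulas $\alpha$ and $\beta$ hold at
$\bar a$.

For an order in $\Kk$ with universe $V$, let $H_0$ be the graph on $V$ with the
edges $\{v,f(v)\}$, where $f\in\Ff$ and $f(v)\neq v$. These graphs are
$1$-interpretable in linear orders. They have orientations of out-degree at most
$|\Ff|$, so they exclude a biclique. Hence they have bounded pathwidth.

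Let $H$ have vertex set $V\times([m]\sqcup\Ff\sqcup\{*\})$, colored by the second
component. For all $v\in V$, $i\in[m]$ and $f\in\Ff$, join $(v,f)$ to $(v,i)$ and
to $(f(v),*)$. Replacing each vertex by all its copies in a path decomposition of
$H_0$ shows that $H$ has bounded pathwidth. Represent a vertex $\bar a$ of the
interpreted graph by the $d$-tuple
\[
\bigl((a_1,\kappa(\bar a)),\dots,(a_d,\kappa(\bar a))\bigr).
\]
This representation is injective. Its colors give the values of the formulas
$\alpha$ and $\beta$. An equality $f(a_i)=g(b_j)$ holds if and only if the
corresponding entries are joined by a walk whose three inner vertices have colors
$f,*,g$. So one formula $\theta(\bar x,\bar y)$ on $H$ gives the adjacency between
all represented vertices. The required interpretation has all $d$-tuples as
vertices and the edge formula
$\bar x\neq\bar y\wedge\theta(\bar x,\bar y)\wedge\theta(\bar y,\bar x)$.
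\end{proof}

\section{Merge-width}\label{sec:mw}

Lemma~\ref{lem:unary} fails for the greatest common ancestor in a tree, so
Theorem~\ref{thm:mw} needs another route to the criterion. We show that a tuple
$\bar a$ is either determined by $\bar b$ up to boundedly many choices, or can be
moved without changing its relation to $\bar b$. The possible moves form a
bounded list that does not depend on $\bar b$. The following lemma is the main
step.

\begin{lemma}\label{lem:move}
Let $\Kk$ be a class of colored graphs with bounded merge-width and let
$q,D\geq1$. There is $K$ with the following property. Every $G\in\Kk$ has a linear
order $\prec$ on its vertices, sets $M(\bar a)$ of at most $K$ tuples, and sets
$X(\bar b)$ of at most $K$ vertices such that, whenever
$|\bar a|+|\bar b|\leq D$ and $v$ is the least entry of $\bar a$,
\begin{itemize}[nosep]
\item either $v\in X(\bar b)$,
\item or some $\bar a'\in M(\bar a)$ has all entries greater than $v$ and
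satisfies $\bar a'\bar b\equiv^q\bar a\bar b$ in $G$.
\end{itemize}
\end{lemma}

The order $\prec$ is not available to formulas. The proof follows types along a
construction sequence, as in \cite{GPPT,DT}. The use of an elimination order, in
which $\bar b$ remembers the last surviving candidate, is inspired by the main
lemma of~\cite{DGP}.

\subsection{Locality.}

We need Gaifman's locality theorem with bounds that do not depend on the
signature. The usual argument~\cite{EF} gives this, and we recall it.

\begin{lemma}\label{lem:local}
Fix $s$. For every $k$ there are $\rho(k)\geq1$ and $k^+\geq k$ such that the
following holds in every finite structure with relations of arity at most two,
for tuples of total length at most $s$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $\bar a\equiv^{k^+}\bar a'$ and $\bar b\equiv^{k^+}\bar b'$, and both
$\dist(\bar a,\bar b)$ and $\dist(\bar a',\bar b')$ exceed $\rho(k)$, then
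$\bar a\bar b\equiv^k\bar a'\bar b'$.
\item If at most $w$ relations are nonempty on the $\rho(k)$-neighborhood of a
set $Y$, then the number of $\equiv^k$-classes of tuples from $Y$ is bounded in
terms of $k,s,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_r(\bar a)$ be the substructure induced on the $r$-neighborhood of
$\bar a$, with $\bar a$ distinguished. We show by induction on $k$ that, for some
$r,\ell$ depending only on $k,s$, the equivalence
$B_r(\bar a)\equiv^\ell B_r(\bar a')$ implies $\bar a\equiv^k\bar a'$. The case
$k=0$ is clear.

Let $r,\ell$ work for $k-1$ and $s+1$. Assume
$B_{7r+3}(\bar a)\equiv^{\ell'}B_{7r+3}(\bar a')$, with $\ell'$ large in terms of
$r,\ell,s$. Given $c$, we need $c'$ with
$B_r(\bar ac)\equiv^\ell B_r(\bar a'c')$. If $\dist(c,\bar a)\leq6r+3$, the
assumed equivalence provides it. Otherwise let $C$ be the set of all $c'$ with
$B_r(c')\equiv^\ell B_r(c)$. Consider subsets of $C$ with pairwise distances
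greater than $4r+2$. The largest such subset within distance $2r+1$ of $\bar a$
has some size $m\leq s$, and the same $m$ is obtained for $\bar a'$. Adding $c$
gives such a subset of size $m+1$. Hence some $c'\in C$ has distance greater than
$2r+1$ from $\bar a'$. This $c'$ works, because disjoint unions preserve
$\equiv^\ell$.

With $r,\ell$ as obtained for $k,s$, take $\rho(k)=2r+1$ and $k^+=k+\ell+r$. Part
(a) follows by relativizing to neighborhoods and taking disjoint unions. Part (b)
follows by counting theories of rank $\ell$.
\end{proof}

\subsection{The elimination order.}

Fix $\Kk,q,D$ as in Lemma~\ref{lem:move}. Until the end of its proof,
\emph{bounded} means bounded in terms of these data, and all tuples have length at
most $s=D^2$. Put
\begin{gather*}
\rho=\rho(q),\qquad r_0=0,\qquad r_{i+1}=3(r_i+\rho),\qquad R=r_D+D\rho,\\
Q=\max(q^+,R),\qquad\sigma=\rho(Q),\qquad R_1=2R+D\sigma,\qquad R_2=R_1+s\sigma.
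\end{gather*}
Let $G\in\Kk$ have vertex set $V$. Take a construction sequence for $G$, with
moments $1,\dots,n$, whose width at radius $R_2+\rho(Q^+)$ is bounded. Let $G_t$
be the structure on $V$ with the colors of $G$, a unary predicate for each part at
time $t$, and two binary relations for the edges and the non-edges resolved so
far. Write $\dist_t$ and $\equiv^k_t$ for distance and equivalence in $G_t$, and
abbreviate $\equiv^Q_t$ to $\equiv_t$. We have three properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Distances do not increase with time. The relation $\equiv^k_t$
implies $\equiv^k_{t'}$ for $t'\geq t$, and it implies $\equiv^k$ in $G$. Indeed,
$G_{t'}$ and $G$ are quantifier-free definable in $G_t$.
\item\label{T2} The relation $\equiv_t$ preserves distances up to $R$ between the
entries of a tuple.
\item\label{T3} The tuples in a $\dist_t$-ball of radius $R_2$ fall into boundedly
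many classes of $\equiv^{Q^+}_t$ and, for $t\geq2$, of $\equiv^{Q^+}_{t-1}$. This
follows from Lemma~\ref{lem:local}(b), since a set that meets $w$ parts at time
$t$ meets at most $w+1$ parts at time $t-1$.
\end{enumerate}

We repeatedly use the following instance of the pigeonhole principle. Given a
center, numbers $r_*,\lambda$, and a tuple of length $m$, there is
$r\in\{r_*,r_*+\lambda,\dots,r_*+m\lambda\}$ such that no entry has its distance
from the center in $(r,r+\lambda]$. We call $r$ a \emph{gap of width $\lambda$
beyond $r_*$}. The entries at distance at most $r$ are \emph{inner}, and the others
are \emph{outer}.

Call $W\subseteq V$ \emph{$t$-complete} if every tuple is $\equiv_t$-equivalent to
a tuple from $W$. Such a set is also $(t+1)$-complete. Put $W_1=V$, which is the
only $1$-complete set. For $t\geq2$, delete vertices from $W_{t-1}$ one at a time
until a minimal $t$-complete set $W_t$ remains. Let $\prec$ be the order of
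deletion, with $W_n$ placed last. If $v$ is deleted at time $t$, then
\[
V^{\succ v}:=\{u:u\succ v\}
\]
is $t$-complete, and $V^{\succ v}\cup\{v\}\subseteq W_{t-1}$. The set $W_n$ has
bounded size, because $\equiv_n$ has boundedly many classes.

\begin{lemma}\label{lem:kernel}
For $t\geq2$, every $\dist_t$-ball of radius $R_1$ contains boundedly many
vertices of $W_{t-1}$.
\end{lemma}

\begin{proof}
Let $u\in W_{t-1}$ lie in the ball. By minimality there is a tuple $\bar c^u$ from
$W_{t-1}$ such that every $\equiv_{t-1}$-equivalent tuple from $W_{t-1}$ contains
$u$. Choose for $\bar c^u$ a gap of width $\sigma$ beyond $R_1$, measured by
$\dist_t$ from the center of the ball. Label $u$ by this gap and by the
$\equiv^{Q^+}_{t-1}$-class of the inner subtuple. By~\ref{T3} there are boundedly
many labels.

Suppose that $u$ and $u'$ have the same label. Replace the inner subtuple of
$\bar c^u$ by that of $\bar c^{u'}$. By Lemma~\ref{lem:local}(a) the result is
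$\equiv_{t-1}$-equivalent to $\bar c^u$, so it contains $u$. As $u$ is not an outer
entry, it is an entry of $\bar c^{u'}$. Hence each label is used at most $s$ times.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $t\geq2$ and $v\in V$. The \emph{profile} of a tuple $\bar z$ is the map that
sends each tuple $\bar c$ from $W_{t-1}$ with $|\bar c|+|\bar z|\leq D$ to the
$\equiv_t$-class of $\bar c\bar z$. The tuples $\bar z$ in the $\dist_t$-ball of
radius $2R$ around $v$ have boundedly many profiles.
\end{lemma}

\begin{proof}
For each $\bar c$ choose a gap of width $\sigma$ beyond $2R$ around $v$. The inner
subtuple $\bar c_{\rm in}$ lies in the ball of radius $R_1$. By
Lemma~\ref{lem:kernel} it takes boundedly many values, possibly including the
empty tuple. By Lemma~\ref{lem:local}(a), the profile of $\bar z$ is determined by
the $\equiv^{Q^+}_t$-classes of the tuples $\bar c_{\rm in}\bar z$. By~\ref{T3}
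there are boundedly many possibilities for each of these classes.
\end{proof}

\subsection{Moving a tuple.}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
\emph{The set $X(\bar b)$.} Call a time $T$ \emph{critical} if $T=n$, or if
$\min(\dist_T(b,b'),R+1)$ changes at the next step for two entries $b,b'$ of
$\bar b$. There are boundedly many critical times. Consider a critical time $T$,
an entry $b$ of $\bar b$, and a subtuple $\bar z$ of $\bar b$ lying in the
$\dist_T$-ball of radius $R$ around $b$. Group the nonempty tuples $\bar c$ in this
ball with $|\bar c|+|\bar z|\leq D$ according to the $\equiv_T$-class of
$\bar c\bar z$. From each group, select the greatest vertex that occurs as the
least entry of a member. Let $X(\bar b)$ consist of $W_n$ and all selected
vertices. Its size is bounded by~\ref{T3}.

\smallskip
\emph{The set $M(\bar a)$.} Let $v$ be the least entry of $\bar a$. If $v\in W_n$
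there is nothing to prove, so let $v$ be deleted at time $t$. We put two kinds of
tuples in $M(\bar a)$.

For $0\leq i<D$, let $P$ be the set of positions whose entries are at
$\dist_t$-distance at most $r_i$ from $v$. A \emph{copy} is a tuple that is
$\equiv_t$-equivalent to $\bar a_P$. Its \emph{center} is the entry corresponding
to a fixed occurrence of $v$. By~\ref{T2}, a copy lies within distance $r_i$ of its
center. A family of copies is \emph{scattered} if its centers have pairwise
distances greater than $2(r_i+\rho)$. Choose a scattered family $\mathcal S_i$ of
copies in $V^{\succ v}$ that is as large as possible subject to
$|\mathcal S_i|\leq D$. The tuples of the first kind arise from $\bar a$ by
replacing $\bar a_P$ by a member of $\mathcal S_i$.

Next let $P$ be any set of positions, and let $\bar z$ be a tuple of length at most
$D-|P|$ in the $\dist_t$-ball of radius $2R$ around $v$. Let $t'\geq t$ be the first
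time, if there is one, at which some tuple $\bar c$ from $V^{\succ v}$ satisfies
$\bar c\bar z\equiv_{t'}\bar a_P\bar z$. Let $\bar c(P,\bar z)$ be the
lexicographically least such tuple. By~\ref{T1} it depends on $\bar z$ only through
its profile, so by Lemma~\ref{lem:profile} it takes boundedly many values. The
tuples of the second kind arise from $\bar a$ by replacing $\bar a_P$ by some
$\bar c(P,\bar z)$.

It remains to verify the alternative for a given $\bar b$.

\smallskip
\emph{Case 1: every entry of $\bar b$ has $\dist_t$-distance greater than $r_D$
from $v$.} Choose $i<D$ such that no entry of $\bar a$ has its distance from $v$ in
$(r_i,r_{i+1}]$. Let $P$ be the set of positions used to define $\mathcal S_i$, and
let $\bar o$ consist of the remaining entries of $\bar a\bar b$. There are fewer
than $D$ of them, all at distance greater than $r_{i+1}$ from $v$.

We claim that some center of $\mathcal S_i$ has distance greater than $r_i+\rho$
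from $\bar o$. If $|\mathcal S_i|=D$, this holds because each entry of $\bar o$ is
within distance $r_i+\rho$ of at most one center. If $|\mathcal S_i|<D$, then adding
$\bar a_P$ to $\mathcal S_i$ does not give a scattered family. Otherwise the
concatenation of that family, of length at most $s$, would be equivalent to a tuple
from the $t$-complete set $V^{\succ v}$, contrary to the choice of $\mathcal S_i$. So
some center is within distance $2(r_i+\rho)$ of $v$. Its distance from $\bar o$
exceeds $r_{i+1}-2(r_i+\rho)=r_i+\rho$, as claimed.

The corresponding copy and $\bar a_P$ both have distance greater than $\rho$ from
$\bar o$. By Lemma~\ref{lem:local}(a) and~\ref{T1}, the resulting tuple $\bar a'$ of
the first kind satisfies $\bar a'\bar b\equiv^q\bar a\bar b$. All its entries are
greater than $v$, since every occurrence of $v$ was replaced.

\smallskip
\emph{Case 2: $\dist_t(v,b)\leq r_D$ for some entry $b$ of $\bar b$.} Let $T\geq t$ be
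the first critical time. Choose for $\bar a\bar b$ a gap $r\leq R$ of width $\rho$
beyond $r_D$, measured by $\dist_T$ from $b$. Let $\bar a_P$ and $\bar z$ be the inner
subtuples of $\bar a$ and $\bar b$. Then $\bar a_P$ contains every occurrence of $v$
in $\bar a$, and $\bar z$ contains $b$. By the choice of $T$, the entries of $\bar z$
are within distance $R$ of $b$ already at time $t$. Hence they are within distance
$2R$ of $v$ at time $t$.

Suppose that no tuple $\bar c$ from $V^{\succ v}$ satisfies
$\bar c\bar z\equiv_T\bar a_P\bar z$. Then $v$ is the vertex selected from the group
of $\bar a_P$, so $v\in X(\bar b)$.

Otherwise $\bar c(P,\bar z)$ is defined and satisfies this equivalence,
by~\ref{T1}. By~\ref{T2} its entries are within $\dist_T$-distance $r$ of $b$. So both
$\bar c(P,\bar z)\bar z$ and $\bar a_P\bar z$ have distance greater than $\rho$ from
the outer entries. As in Case 1, the resulting tuple of the second kind has the
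required properties.
\end{proof}

We now iterate the lemma. Since every move goes up in the order, we can also make
sure that it leaves a given equivalence class.

\begin{lemma}\label{lem:lists}
Let $\Kk$ be a class of colored graphs with bounded merge-width. Let $E$ be a
definable equivalence relation on $\bar z$-tuples, and let $\psi(\bar z,\bar w)$ be a
formula that is $E$-invariant in $\bar z$. In every $G\in\Kk$ there are sets
$L(\bar e)$ and $L'(\bar b)$ of $\bar z$-tuples, of size bounded independently of $G$,
such that whenever $\psi(\bar e,\bar b)$ holds,
\begin{itemize}[nosep]
\item either $L'(\bar b)$ contains a tuple that is $E$-equivalent to $\bar e$,
\item or $L(\bar e)$ contains a tuple $\bar e'$ that is not $E$-equivalent to $\bar e$
and satisfies $\psi(\bar e',\bar b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:move} with $q$ at least the quantifier rank of $\psi$ and
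$D=|\bar z|+|\bar w|$. Compare tuples by sorting their entries increasingly and
comparing the sorted sequences lexicographically. The statement depends only on the
class of $\bar e$, so we may assume that $\bar e$ is greatest in its class. Let
$e_1\preceq\dots\preceq e_m$ be its entries. For each $i$ apply Lemma~\ref{lem:move}
to the tuples $(e_i,\dots,e_m)$ and $(\bar b,e_1,\dots,e_{i-1})$.

If the second outcome occurs for some $i$, we obtain a tuple $\bar e'$ with
$\psi(\bar e',\bar b)$. It is one of at most $mK$ tuples determined by $\bar e$. It is
strictly greater than $\bar e$, so it lies in another class. Otherwise
$e_i\in X(\bar b,e_1,\dots,e_{i-1})$ for all $i$, and $\bar e$ is one of at most
$m!\,K^m$ tuples determined by $\bar b$.
\end{proof}

\subsection{Excluding a half-graph.}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Assume 2. Write $\Cc=\mathsf I(\Kk)$ for a class $\Kk$ of colored graphs with bounded
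merge-width, so that $\phi=\phi_{\mathsf I}$ is stable over $\Kk$. Take a Skolem
expansion $\Kk^+$ that also has functions enumerating the sets $L$ and $L'$ of
Lemma~\ref{lem:lists}, for all $E$ and $\psi$. The conclusion of that lemma then holds
in every model. We verify the hypothesis of Lemma~\ref{lem:criterion}.

For a set $p$ of $\bar y$-tuples, let $\rk p$ be the minimum of $\rk[p|F]$ over all
finite $F$. Call $p$ \emph{$(k,n)$-large} if $\rk[p|F]\geq k$ whenever $|F|\leq n$. For
a definable set, this is a first-order condition on its parameters. We use the
following observation, for $k\geq0$.
\begin{equation}\label{eq:isolated}
\parbox{.85\textwidth}{If $\rk p=\rk[p|F]=k$, then $p$ is the only
$(k,|F|+1)$-large set that agrees with $p$ on $F$.}
\end{equation}
Indeed, a tuple $\bar v$ on which another such set differs from $p$ would split
$[p|F]$ into two sets of rank at least $k$.

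Let $Z$ be the family of all $p$ with $\rk p\geq0$ that agree with $\phi(\bar a,\U)$ on
$B$ and are \emph{$A$-invariant}, meaning that membership in $p$ depends only on the
type over $A$. This family contains $\phi(\bar a,\U)$ and is closed in the product
topology. Its members are definable by~\ref{S1}. By invariance and saturation they are
definable over $A$. Let $k$ be the largest rank of a member of $Z$, which exists
by~\ref{S2}. The family $Z_k$ of members of rank $k$ is closed, and it is discrete
by~\eqref{eq:isolated}. Hence it is finite, say
\[
Z_k=\{\delta_1(\U,\bar e_1),\dots,\delta_m(\U,\bar e_m)\},
\]
where $m=|Z_k|$ and $\bar e=\bar e_1\cdots\bar e_m$ is a tuple from $A$. Let $E$ say
that two tuples define the same family of sets through $\delta_1,\dots,\delta_m$. If
$B$ contains a tuple that is $E$-equivalent to $\bar e$, then any member of $Z_k$
satisfies the hypothesis of Lemma~\ref{lem:criterion}. Suppose that $B$ contains no
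such tuple.

Let $F$ be a finite set of $\bar y$-tuples from $B$ and let $n\geq1$. Let
$\psi_{F,n}(\bar z)$ say that the $m$ sets defined by $\bar z$ are distinct, are
$(k,n)$-large, and agree with $\phi(\bar a,\U)$ on $F$. This formula is $E$-invariant,
has parameters in $B$ only, and holds at $\bar e$. Both $A$ and $B$ are closed under the
added functions. So Lemma~\ref{lem:lists} gives a tuple in $A$ that satisfies
$\psi_{F,n}$ and defines a family other than $Z_k$. This family has $m$ members, so one
of them, $p_{F,n}$, lies outside $Z_k$.

Let $p$ be a cluster point of the net $(p_{F,n})$ as $F$ and $n$ grow. Then $p$ is
$A$-invariant, agrees with $\phi(\bar a,\U)$ on $B$, and has rank at least $k$. Thus
$p\in Z_k$. Choose $F_0$ with $\rk[p|F_0]=k$. Some $p_{F,n}$ with $n>|F_0|$ agrees with
$p$ on $F_0$. By~\eqref{eq:isolated} we get $p_{F,n}=p\in Z_k$, a contradiction.

Hence $\phi$ is a Boolean combination as in Lemma~\ref{lem:criterion}. Label a vertex
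$\bar a$ by its own entries, by the values at $\bar a$ of the finitely many terms that
occur, and by the truth values at $\bar a$ of the formulas $\alpha$ and $\beta$. Encode
each truth value by a pair of equal or distinct elements. The labels are distinct and
their equality patterns determine adjacency, so $\Cc$ is set-defined.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
The class excludes a half-graph, so it is set-defined. It is known that set-defined
classes without $K_{t,t}$ have bounded degeneracy (compare \cite{JNOS,BCSTT}). We
include the argument.

Let the labels have length $k$ and consider an induced subgraph on $n$ vertices. It
suffices to bound by $O(n)$ the number of ordered edges $(\bar u,\bar v)$ with one
fixed equality pattern. Keep only the tails and heads that have the required internal
pattern. The required equalities $u_i=v_j$ partition these tails and heads into blocks.
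Within a block, the pattern is equivalent to at most $k^2$ inequalities $u_i\neq v_j$.
For each inequality independently, color all values red or blue at random, and keep the
tails with $u_i$ red and the heads with $v_j$ blue. Each edge with this pattern survives
with probability at least $4^{-k^2}$. The survivors in a block form a biclique, which
has a side of size less than $t$. So at most $2tn$ edges survive, and there were at most
$2t\,4^{k^2}n$ to begin with.
\end{proof}

\section{Rankwidth}\label{sec:rw}

We now prove Theorem~\ref{thm:rw}. The idea is that two leaves of a tree determine a
third element, their greatest common ancestor, and that a sparse structure must spend a
separate coordinate on each of the three.

Let $T$ be a rooted binary tree in which left and right children are distinguished. The
vertices of $G(T)$ are the nodes of $T$ and the pairs $(x,y)$ of leaves with $x$ to the
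left of $y$. The pair $(x,y)$ is adjacent to $x$, to $y$, and to their greatest common
ancestor $x\wedge y$. There are no other edges. Let $\Cc$ consist of the graphs $G(T)$
for complete binary trees $T$.

These graphs exclude $K_{4,4}$, and hence a half-graph. The comparability graph of $T$ is
a cograph, so its rankwidth is at most one. In that graph, $u$ is an ancestor of $v$ if
and only if $N[v]\subseteq N[u]$. After coloring the left children we can therefore
interpret $G(T)$ in dimension two, representing nodes by diagonal pairs.

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Suppose that $\Cc$ embeds in $\mathsf J(\Dd)$, where $\mathsf J$ has dimension two and
$\Dd$ is a class of colored graphs with bounded expansion. By quantifier elimination
\cite{DKT,SBE}, we may replace $\Dd$ by a class of structures with unary functions and
unary predicates, whose Gaifman graphs have bounded expansion, so that the edge formula
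of $\mathsf J$ is quantifier-free. Let $\Ff$ be the finite set of unary terms occurring
in it. An \emph{atom} is an atomic formula built from these terms.

Let $\BB$ be the Fra\"iss\'e limit of the leaf sets of finite binary trees, with the
left-to-right order and the ternary relation ``$x\wedge y$ is a proper ancestor of
$y\wedge z$''. We view $\BB$ as a dense binary tree whose inner nodes are the elements
$x\wedge y$ with $x\neq y$, and we define $G(\BB)$ as above. Orbits refer to the
automorphism group of $\BB$. The vertices of $G(\BB)$ form three orbits: leaves, inner
nodes, and pairs. By homogeneity, the orbit of a pair of nodes is determined by their
kinds and their relative position, that is, by whether one lies in the left or right
subtree of the other, or to its left or right. We note two consequences.
\begin{enumerate}[label=(\roman*)]
\item An invariant equivalence relation on the leaves, or on the inner nodes, is either
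equality or total. For leaves this is immediate. Suppose that two distinct inner nodes
$z,z'$ are equivalent, and name them so that $z'$ is not an ancestor of $z$. Then all
inner nodes in the subtree of $z'$ are equivalent to $z$, and pairs of them realize all
relative positions.
\item Every orbit of pairs of distinct nodes contains products $X\times Y$ with $X$ and
$Y$ arbitrarily large. For incomparable nodes take two disjoint subtrees. For comparable
nodes take a long chain that always turns the same way, and a subtree beyond its end.
\end{enumerate}

Every finite induced subgraph of $G(\BB)$ occurs in a member of $\Cc$. By compactness
there are a model $H$ of the common theory of $\Dd$ and an embedding
$\tau=(\tau_1,\tau_2)$ of $G(\BB)$ in $\mathsf J(H)$. The finite substructures of $\BB$
form a Ramsey class \cite{Mil,Bod}. By the Ramsey property and compactness, we may assume
that the truth value of each atom on $\tau(u),\tau(v)$ depends only on the orbit of
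$(u,v)$.

Let $\pi$ be one of the three maps that send $(x,y)$ to $x$, to $y$, and to $x\wedge y$.
Fix a pair $p=(x,y)$ and put $z=\pi(p)$. Choose distinct nodes $z',z''$ of the same kind
as $z$, to the right of the subtree of $x\wedge y$. Then $(p,z')$ and $(p,z'')$ lie in one
orbit. The vertex $p$ is adjacent to $z$ and not to $z'$, while $\tau(z)$ and $\tau(z')$
satisfy the same atoms. Hence some equality
\[
f(\tau_i(p))=g(\tau_j(\,\cdot\,)),\qquad f,g\in\Ff,
\]
has different truth values at $z$ and $z'$. So $h=g\circ\tau_j$ is not constant on the
orbit of $z$, and by (i) it is injective there. If the equality held at $z'$, it would
also hold at $z''$, contradicting injectivity. Thus it holds at $z$, and by invariance
$f(\tau_i(p))=h(\pi(p))$ for every pair $p$.

Two of the three maps, say $\pi$ and $\pi'$, give the same coordinate $i\in\{1,2\}$. Let
$f,f'$ be their terms. The pairs $(\pi(p),\pi'(p))$ form an orbit. By (ii), for every $t$
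there are therefore distinct $u_1,\dots,u_t$, distinct $v_1,\dots,v_t$, and elements
$w_{ab}$ of $H$ with $f(w_{ab})=u_a$ and $f'(w_{ab})=v_b$. For each $t$ this is a
first-order statement, so it holds in some member of $\Dd$. There, mark the elements
$w_{ab}$ with $a\leq b$ by a new color $C$. The formula
\[
\exists w\,\bigl(C(w)\wedge f(w)=u\wedge f'(w)=v\bigr)
\]
then has a ladder of order $t$. This contradicts the stability of colored classes with
bounded expansion.
\end{proof}

\section{Conclusion and Open Problems}

The theorem of~\cite{NORS} extends to all dimensions with the dimension unchanged, while
its counterpart for rankwidth~\cite{NOPRS} does not. When the dimension may grow,
half-graphs are the only obstruction for all classes with bounded merge-width.

Two known examples show the limits of the hypotheses. First, the input class must be
interpretable, and it is not enough that it embeds in an interpretable class. Incidence
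graphs of points and axis-parallel rectangles embed in an interpretation of linear orders,
and they include $K_{2,2}$-free graphs of unbounded average degree~\cite{BCSTT}. By the
proof of Corollary~\ref{cor:deg}, these graphs do not form a set-defined class. By
Theorem~\ref{thm:mw}, they therefore embed in no interpretation of a class with bounded
pathwidth. Second, Theorem~\ref{thm:mw} does not extend to nowhere dense classes. The
$k$-regular graphs of girth at least $k$, for $k\geq5$, form such a class, and it is not
set-defined for the same reason. A weaker conclusion may still hold.

\begin{problem}
Let $\Cc$ be $d$-interpretable in a monadically dependent class and exclude a semi-induced
half-graph. Does $\Cc$ embed in an interpretation of a monadically stable class?
\end{problem}

Our proofs use compactness. They give no explicit bound on the pathwidth in
Theorem~\ref{thm:lrw} or on the dimension in Theorem~\ref{thm:mw}.

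\begin{problem}
Let $\Cc$ be $d$-interpretable in a class with bounded rankwidth and exclude a semi-induced
half-graph. Does $\Cc$ embed in an interpretation of a class with bounded treewidth whose
dimension depends only on $d$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{ABHSZ} S.~Adenwalla, S.~Braunfeld, T.~Hons, J.~Sylvester, and V.~Zamaraev.
Set-defined graph classes: $\chi$-boundedness meets tropical algebra.
arXiv:2607.23754, 2026.

\bibitem{AA} H.~Adler and I.~Adler. Interpreting nowhere dense graph classes as a classical
notion of model theory. \emph{European J. Combin.} 36, 2014.

\bibitem{BCSTT} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao, and C.-M.~Tran.
Zarankiewicz's problem for semilinear hypergraphs. \emph{Forum Math. Sigma} 9, 2021.

\bibitem{Bod} M.~Bodirsky. Ramsey classes: examples and constructions. In \emph{Surveys in
Combinatorics 2015}. Cambridge University Press, 2015.

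\bibitem{Col} T.~Colcombet. A combinatorial theorem for trees. In \emph{ICALP}, 2007.

\bibitem{DGP} J.~Dreier, J.~Gajarsk\'y, and M.~Pilipczuk. Efficient reversal of
transductions of sparse graph classes. arXiv:2601.14906, 2026.

\bibitem{DT} J.~Dreier and S.~Toru\'nczyk. Merge-width and first-order model checking. In
\emph{STOC}, 2025.

\bibitem{DKT} Z.~Dvo\v r\'ak, D.~Kr\'al', and R.~Thomas. Testing first-order properties for
subclasses of sparse graphs. \emph{J. ACM} 60, 2013.

\bibitem{EF} H.-D.~Ebbinghaus and J.~Flum. \emph{Finite Model Theory}. Springer, 1995.

\bibitem{SBE} J.~Gajarsk\'y, S.~Kreutzer, J.~Ne\v set\v ril, P.~Ossona de Mendez,
M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. First-order interpretations of bounded
expansion classes. \emph{ACM Trans. Comput. Log.} 21, 2020.

\bibitem{GPPT} J.~Gajarsk\'y, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk.
Twin-width and types. In \emph{ICALP}, 2022.

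\bibitem{GPT} J.~Gajarsk\'y, M.~Pilipczuk, and S.~Toru\'nczyk. Stable graphs of bounded
twin-width. In \emph{LICS}, 2022. arXiv:2107.03711.

\bibitem{GW} F.~Gurski and E.~Wanke. The tree-width of clique-width bounded graphs without
$K_{n,n}$. In \emph{WG}, 2000.

\bibitem{HP} E.~Hrushovski and A.~Pillay. Weakly normal groups. In \emph{Logic Colloquium
'85}. North-Holland, 1987.

\bibitem{JNOS} Y.~Jiang, J.~Ne\v set\v ril, P.~Ossona de Mendez, and S.~Siebertz. Regular
partitions of gentle graphs. \emph{Acta Math. Hungar.} 161, 2020.

\bibitem{Lac} A.~H.~Lachlan. Structures coordinatized by indiscernible sets. \emph{Ann. Pure
Appl. Logic} 34, 1987.

\bibitem{MS} N.~M\"ahlmann and S.~Siebertz. Existential positive transductions of sparse
graphs. arXiv:2601.15890, 2026.

\bibitem{Mil} K.~R.~Milliken. A Ramsey theorem for trees. \emph{J. Combin. Theory Ser. A}
26, 1979.

\bibitem{NOPRS} J.~Ne\v set\v ril, P.~Ossona de Mendez, M.~Pilipczuk, R.~Rabinovich, and
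S.~Siebertz. Rankwidth meets stability. In \emph{SODA}, 2021. arXiv:2007.07857.

\bibitem{NORS} J.~Ne\v set\v ril, P.~Ossona de Mendez, R.~Rabinovich, and S.~Siebertz.
Linear rankwidth meets stability. In \emph{SODA}, 2020. arXiv:1911.07748.

\bibitem{Pil} A.~Pillay. \emph{Geometric Stability Theory}. Oxford University Press, 1996.

\bibitem{She} S.~Shelah. \emph{Classification Theory}, second edition. North-Holland, 1990.

\end{thebibliography}

\end{document}
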